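\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\bar{\mathfrak g}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fri}{\mathfrak i}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
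\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dn}{d_\nabla}

\begin{document}
\title{Ado's theorem, Maurer-Cartan elements and strict models of Lie $n$-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: Lie $n$-algebroid, Ado's theorem, representation up to homotopy, Maurer-Cartan element, CLWX 2-algebroid, Levi decomposition.}
\footnotetext{MSC: 17B55, 17B70, 53D17, 55P62.}}

\begin{abstract}
We determine when Ado's theorem holds for Lie $n$-algebras, for every $n$. A Lie $n$-algebra has a faithful finite-dimensional representation up to homotopy if and only if its Postnikov invariants have zero periods over complex spheres. More generally, for a transitive Lie $n$-algebroid over a simply connected manifold with finite Betti numbers, the periods generate exactly the part of the higher isotropy that acts trivially in all representations of finite rank. We also decide when the higher brackets can be removed in finite dimensions. A Lie $n$-algebra is equivalent to a finite-dimensional dg Lie algebra if and only if it has a Levi decomposition. A transitive split Lie 2-algebroid or CLWX 2-algebroid over a closed simply connected manifold is equivalent to a strict one of finite rank if and only if its periods vanish. Examples include the string Lie 2-algebra, its double, and a Lie 3-algebra with a faithful representation but no strict model.
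\end{abstract}
\tableofcontents

\section{Introduction}

Two basic theorems give concrete realizations of a finite-dimensional Lie algebra. Lie's third theorem realizes it by a Lie group, and Ado's theorem realizes it by matrices. Lie 2-algebras were introduced by Baez and Crans \cite{BC}. More generally, a Lie $n$-algebra is an $L_\infty$-algebra concentrated in $n$ degrees, and a Lie $n$-algebroid is an NQ-manifold of degree $n$ \cite{BP,SZ}. Their integration was studied in \cite{Hen,SS}, and Rogers and Wolfson proved Lie's third theorem for Lie $n$-algebras \cite{RW}. For Ado's theorem there are two questions to ask, because the endomorphisms of a complex form a dg Lie algebra. Does a Lie $n$-algebra act faithfully, up to homotopy, on a finite-dimensional complex? Is it equivalent to a finite-dimensional dg Lie algebra?

These questions also underlie higher Dirac geometry. Lie 2-bialgebras come in a strict version \cite{BSZ} and a weak version \cite{CSX}. Liu and Sheng introduced CLWX 2-algebroids as higher Courant algebroids \cite{LS19}, and in \cite{LS21} they attached a homotopy Poisson algebra to every split Lie 2-algebroid. The ternary bracket is responsible for the cubic term of their Maurer-Cartan equation, so one would like to know when a change of model removes it. For Lie $n$-algebras this is always possible in infinite dimensions; the model of the string Lie 2-algebra by path and loop algebras \cite{BCSS} is the best known instance. Differential geometry, however, needs bundles of finite rank.

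The closest earlier result is due to Hochschild \cite{Hoc}. He showed that a class in $H^3(\g;V)$ dies in a larger finite-dimensional module exactly when it vanishes on a Levi factor of $\g$. In present terms this answers both questions for Lie 2-algebras. For associative algebras, Raedschelders and Stevenson proved that every proper connective dg algebra has a finite-dimensional model \cite{RS}. We know of no answer for general Lie $n$-algebras with $n\geq3$, or for higher Lie algebroids over a base of positive dimension.

The first aim of this paper is to answer the question about representations. We define the periods of a transitive Lie $n$-algebroid by integrating its Postnikov invariants over complex spheres, and we prove the following.
\begin{itemize}
\item Over a simply connected manifold with finite Betti numbers, the common kernel of all finite-rank representations on the higher isotropy is exactly the subbundle generated by the periods (Theorem \ref{thm:ado}).
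\item A Lie $n$-algebra has a faithful finite-dimensional representation if and only if its periods vanish. In every case it has a representation whose kernel has dimension at most the rank of a Levi factor (Corollary \ref{cor:ado}).
\end{itemize}
Periods of the same kind govern integration \cite{CF,Hen}. There they must be discrete, while here they must vanish, and real spheres do not suffice. The second aim is to answer the question about strict models.
\begin{itemize}
\item A Lie $n$-algebra is equivalent to a finite-dimensional dg Lie algebra if and only if it has a Levi decomposition (Theorem \ref{thm:strict}).
\item A transitive split Lie 2-algebroid or CLWX 2-algebroid over a closed simply connected manifold is equivalent to a strict one of finite rank if and only if its periods vanish (Theorems \ref{thm:two} and \ref{thm:clwx}).
\end{itemize}
The two questions thus have the same answer for $n=2$. They have different answers from $n=3$ on. We do not treat intransitive algebroids, or bases that are not simply connected.

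In Section \ref{sec:rep} we define the periods and show that they act trivially in every representation. In Section \ref{sec:nil} we treat nilpotent Lie $n$-algebras by truncating Quillen's construction \cite{Qui}. In Section \ref{sec:nf} we describe a transitive Lie $n$-algebroid by a reductive Lie algebroid and an invariant nilpotent Maurer-Cartan element. The idea of making a dg algebra nilpotent by allowing semisimple coefficients comes from Sullivan \cite{Sul} and from the theory of pro-algebraic homotopy types \cite{KPT,Pri}; see \cite{Kas} for solvable Lie algebras. In Section \ref{sec:ado} we prove Ado's theorem. Section \ref{sec:strict} deals with strict models and gives examples.

\section{Lie $n$-algebroids and their representations}\label{sec:rep}

Manifolds are connected and vector bundles have finite total rank. In particular, Lie $n$-algebras and their representations are finite-dimensional. Scalars are real unless stated otherwise, and $\Sym$ denotes the free graded commutative algebra.

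\subsection{Minimal models}

\begin{defi}
A (split) {\bf Lie $n$-algebroid} over $M$ is a graded vector bundle $\A=A_{-1}\oplus\dots\oplus A_{-n}$ with a derivation $Q$ of $C(\A)=\Gamma(\Sym\A^*)$ of degree $1$ such that $Q^2=0$. Here $A_{-k}^*$ has degree $k$.
\end{defi}

The derivation $Q$ encodes an anchor $A_{-1}\to TM$ and brackets $l_1,l_2,\dots$ \cite{BP,SZ}. We call $\A$ {\bf transitive} if the anchor is onto, {\bf minimal} if $l_1=0$, and {\bf strict} if $l_i=0$ for $i\geq3$. A {\bf Lie $n$-algebra} is a Lie $n$-algebroid over a point. It is strict exactly when it is the shift $\fl[1]$ of a dg Lie algebra $\fl$.

A morphism $\A\to\A'$ is a morphism of dg algebras $C(\A')\to C(\A)$ that is the identity on functions. It is a quasi-isomorphism if its linear part is a quasi-isomorphism of $l_1$-complexes. Two Lie $n$-algebroids are {\bf equivalent} if a chain of quasi-isomorphisms joins them.

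From now on $\A$ is transitive. For $X\in\Gamma(A_{-1})$, the operator $l_2(X,\cdot)$ generates automorphisms of $(\A,l_1)$ covering the flow of the anchor of $X$. Hence $l_1$ has constant rank, and its cohomology consists of vector bundles $H_{-1},\dots,H_{-n}$. The bundle $A:=H_{-1}$ is a transitive Lie algebroid, whose isotropy bundle we denote by $\g$. An {\bf $A$-module} is a vector bundle with a flat $A$-connection $\nabla$, and $\dn$ is the associated differential.

\begin{defi}[cf.\ \cite{AC}]
A {\bf representation} of $\A$ is a graded vector bundle $V$ with an operator $D$ of degree $1$ on $C(\A;V)=C(\A)\otimes_{C^\infty(M)}\Gamma(V)$ such that
\[
D^2=0,\qquad D(\omega v)=Q(\omega)v+(-1)^{|\omega|}\omega Dv .
\]
\end{defi}

The lowest component of $D$ is a differential $d_V$ on $V$, which has constant rank for the same reason as $l_1$. The components that are linear in $\A^*$ make $H(V)$ an $A$-module and induce maps
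\[
t_1:\g\longrightarrow\End^0H(V),\qquad t_k:H_{-k}\longrightarrow\End^{1-k}H(V)\quad(k\geq2).
\]
We call $V$ {\bf faithful} if all the $t_k$ are injective. For a Lie $n$-algebra this says that the morphism $\A\to\End(V)[1]$ is injective on cohomology.

The next lemma is the usual minimal model theorem. We include a proof for algebroids.

\begin{lem}\label{lem:min}
There is a minimal Lie $n$-algebroid $\A'$ with quasi-isomorphisms $\A'\to\A$ and $\A\to\A'$. Every representation contains a quasi-isomorphic representation with $d_V=0$.
\end{lem}
\begin{proof}
Write $\A^*=H^*\oplus Y\oplus l_1^*Y$, where $l_1^*$ is injective on $Y$ and $\ker l_1^*=H^*\oplus l_1^*Y$. Then $T^*M\subset H^*$. Choose a $TM$-connection $\nabla$ on $Y$, and put $y'=Qy-\nabla y$ for $y\in\Gamma(Y)$. This expression is $C^\infty(M)$-linear in $y$, and $H^*$, $Y$, $Y'$ freely generate $C(\A)$. The ideal $J$ generated by $Y$ and $Y'$ is stable under $Q$, and $C(\A)/J=C(\A')$ for a minimal $\A'$.

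Let $h$ be the $C^\infty(M)$-linear derivation that sends $y'$ to $y$ and kills $H^*$ and $Y$. The derivation $N=[Q,h]$ kills functions, fixes $y$ and $y'$, and maps $H^*$ into $J$. So it acts on $J^p/J^{p+1}$ by $p$, and it is diagonalizable in each degree. Therefore $\ker N$ is a dg subalgebra that maps isomorphically onto $C(\A')$. This gives both morphisms.

For a representation, choose a bundle map $h$ on $V$ such that $1-[d_V,h]$ is a projection onto a copy of $H(V)$. The operator $[D,h]$ is $C(\A)$-linear, commutes with $D$, and equals $[d_V,h]$ modulo nilpotent terms. Its generalized kernel is the required representation.
\end{proof}

A quasi-isomorphism between minimal Lie $n$-algebroids is an isomorphism, and representations can be pulled back along morphisms. So we may, and usually will, assume that $\A$ is minimal.

\subsection{Periods}

Let $\A$ be minimal and $k\geq2$. The generators of degree less than $k$ generate a dg subalgebra $C(\A_{<k})$, and we write $\A_{\leq k}$ for $\A_{<k+1}$. The bracket $l_2$ makes $H_{-k}$ an $A$-module. Let $\varepsilon_k\in C^k(\A;H_{-k})$ be the tautological cochain. The {\bf Postnikov invariant} is the cocycle
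\[
\kappa_k=\dn\varepsilon_k\in C^{k+1}(\A_{<k};H_{-k}).
\]

A {\bf $j$-sphere} in $\A$ is a morphism of dg algebras $f:C(\A)\to\Omega(S^j;\C)$ which on functions is the pullback along a smooth map $S^j\to M$. It pulls back every $A$-module to a flat complex vector bundle, which is trivial if $j\geq2$.

\begin{defi}
For a $(k+1)$-sphere $f$ in $\A_{<k}$, the integral $\int_{S^{k+1}}f(\kappa_k)$ is a flat section of the pullback of $H_{-k}\otimes\C$. Its values are called {\bf periods} of degree $k$. The {\bf period bundle} $\Pi_k$ is the smallest $A$-submodule of $H_{-k}$ whose complexification contains all these periods.
\end{defi}

Note that $f$ extends to a sphere in $\A_{\leq k}$ if and only if its period is zero.

\begin{pro}\label{pro:nec}
In every representation, $t_k$ vanishes on $\Pi_k$.
\end{pro}
\begin{proof}
By Lemma \ref{lem:min} we may assume that $d_V=0$. Then
\[
D=\dn+\omega_2+\dots+\omega_{k-1}+(\omega_k+t_k\varepsilon_k)+\cdots,\qquad \omega_i\in C^i(\A_{<k};\End^{1-i}V).
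\]
Put $D'=\dn+\omega_2+\dots+\omega_k$. The equation $D^2=0$ shows that $t_k$ is a map of $A$-modules and that
\begin{equation}\label{eq:curv}
D'^2=-t_k\kappa_k\quad\text{modulo }C^{>k+1}(\A_{<k};\End V).
\end{equation}
Pull this back along a $(k+1)$-sphere $f$ in $\A_{<k}$, and trivialize $V$ by flat sections. Then $D'^2=-t_kf(\kappa_k)$ is a form of top degree.

Suppose that $i<k$ is the smallest index with $\omega_i\neq0$. Then $d\omega_i=0$, so $\omega_i=d\beta$. Conjugating $D'$ by $1+\beta$ removes $\omega_i$, changes only the later terms, and leaves $D'^2$ unchanged. Repeating this, we arrive at $d\omega_k=-t_kf(\kappa_k)$. By Stokes' theorem $t_k$ kills the period of $f$. Since $\ker t_k$ is a submodule, it contains $\Pi_k$.
\end{proof}

\section{Nilpotent Lie $n$-algebras}\label{sec:nil}

Let $\fh$ be a Lie algebra, and let $Z=Z_1\oplus\dots\oplus Z_r$ be a sum of finite-dimensional $\fh$-modules, each concentrated in one positive degree. Let $d$ be an equivariant differential on $\N=\Sym Z$ such that $dZ_i\subset\Sym(Z_1\oplus\dots\oplus Z_{i-1})$. Then $\N=C(\fn)$ for a nilpotent Lie $m$-algebra $\fn=Z^*$. Recall that for a dg Lie algebra $\fl$, a morphism $\fn\to\fl[1]$ is the same as a Maurer-Cartan element of $\N^{>0}\otimes\fl$.

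\begin{pro}\label{pro:nil}
There are a finite-dimensional dg Lie algebra $\fl$ in degrees $\leq0$, a Maurer-Cartan element $\theta\in\N^{>0}\otimes\fl$ and a finite-dimensional dg $\fl$-module $V$ such that
\begin{itemize}
\item[\rm(i)] $\theta$ is a quasi-isomorphism $\fn\to\fl[1]$;
\item[\rm(ii)] $H(\fl)\to\End H(V)$ is injective;
\item[\rm(iii)] as $\fh$-modules, $\fl$ and $V$ are subquotients of finite sums of tensor powers of $\fn$, and $\theta$ and all structure maps are invariant.
\end{itemize}
\end{pro}
\begin{proof}
Give $Z_i$ the weight $b^i$, with $b$ so large that $d$ strictly lowers weights. Let $\mathcal L$ be the free graded Lie algebra on the shifted graded dual of $\N^{>0}$. Give it Quillen's differential, for which the canonical element $\theta\in\N^{>0}\hat\otimes\mathcal L$ is Maurer-Cartan. Both $\mathcal L$ and its enveloping algebra $U\mathcal L$ are finite-dimensional in each weight. The differential is the sum of a part that preserves weights, coming from the product of $\N$, and a part that raises them, coming from $d$.

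Let $N$ be the largest weight of $Z$. Define $\fl$ and $V$ as the quotients of $\mathcal L$ and $U\mathcal L$ by the spans of the elements of weight greater than $N$. Then (iii) is clear.

The linear part $\fn\to\fl[1]$ of $\theta$ is a map of finitely filtered complexes. On the associated graded complexes we are in the case $d=0$. There the map is a quasi-isomorphism in every weight, by the Koszul duality of commutative and Lie algebras \cite[Appendix B]{Qui}, \cite[Chapter 13]{LV}. This proves (i).

The symmetrization $\Sym\mathcal L\to U\mathcal L$ is an isomorphism of complexes that preserves weights. Hence the chain map $\fl\to V$, $x\mapsto x\cdot1$, is split injective. This proves (ii).
\end{proof}

\section{Maurer-Cartan elements and normal forms}\label{sec:nf}

In the rest of the paper $M$ is simply connected and has finite Betti numbers. We fix a point $x\in M$, and use the same letter for a bundle and for its fibre at $x$.

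\subsection{The reductive quotient}

The subbundle $\fu=[\g,\rad\g]$ is an ideal of $A$. It acts trivially on every semisimple $\g$-module \cite[\S5.3]{Bou}. Put
\[
\bar A=A/\fu,\qquad A^s=A/\rad\g .
\]
The isotropy of $\bar A$ is reductive: $\gb=\fs\oplus\fa$, with $\fs$ semisimple and $\fa\cong\g/[\g,\g]$ central. The isotropy of $A^s$ is $\fs$.

Call an $\bar A$-module {\bf semisimple} if its fibres are semisimple $\gb$-modules. This class is closed under tensor products, duals and subquotients. The socle filtration for $\g$ is preserved by parallel transport. So every $A$-module has a filtration whose quotients are semisimple $\bar A$-modules.

If $F$ is semisimple, then $F^{\gb}$ is a flat bundle on $M$, and hence is trivial. So every invariant tensor in the fibre at $x$ extends uniquely to a flat section. Every $\gb$-submodule of the fibre is the image of an invariant projection, and therefore extends as well. We use these extensions without further comment.

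\begin{lem}\label{lem:P}
There is a principal bundle $P\to M$, with $P$ simply connected and with compact connected semisimple structure group $K$, such that $A^s\otimes\C\cong(TP/K)\otimes\C$.
\end{lem}
\begin{proof}
The adjoint action identifies $A^s\otimes\C$ with the algebroid of derivations of the Lie algebra bundle $\fs\otimes\C$. Since $M$ is simply connected, the structure group of this bundle reduces to the identity component of $\operatorname{Aut}(\fs\otimes\C)$, and then to a maximal compact subgroup. The resulting principal bundle has finite fundamental group. Take its universal cover.
\end{proof}

Thus $C(A^s)\otimes\C\cong\Omega(P;\C)^K$, which is quasi-isomorphic to $\Omega(P;\C)$. In particular every smooth map $g:S^j\to P$ defines a sphere $f_g$ in $A^s$. Since $H^i(K;\R)=0$ for $i=1,2,4$ and $H^1(M)=0$, the Serre spectral sequence shows that
\begin{equation}\label{eq:serre}
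H^i(M)\longrightarrow H^i(A^s)\quad\text{is bijective for $i\leq2$ and surjective for $i=4$.}
\end{equation}

Let $\phi:\Sym U\to C(A^s)$ be a minimal Sullivan model. Then $U=U^2\oplus U^3\oplus\cdots$ is finite-dimensional in each degree, and we may assume that $\phi(U^2)\subset\Omega^2(M)$. The algebroid $\bar A$ is a central extension of $A^s$ by $M\times\fa$, with class in $H^2(A^s)\otimes\fa=U^2\otimes\fa$. For a suitable splitting, $\phi$ therefore extends to a quasi-isomorphism
\[
\phi:\Sym W\longrightarrow C(\bar A),\qquad W=U\oplus\fa^*,\qquad d\fa^*\subset U^2 .
\]
We let $\gb$ act trivially on $W$.

\begin{lem}\label{lem:base}
For every semisimple $F$, the map $\Sym W\otimes F^{\gb}\to C(\bar A;F)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Write $F=F^{\gb}\oplus F'$. The first summand is a trivial module, for which the claim holds by construction. A reductive Lie algebra has no cohomology with values in a semisimple module without invariants \cite{HS}. Filter $C(\bar A;F')$ by the degree in $\Omega(M)$. The associated graded complex is $\Omega(M;C(\gb;F'))$, which is exact. Hence $C(\bar A;F')$ is acyclic.
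\end{proof}

We need two facts from rational homotopy theory \cite[\S\S12, 14, 15]{FHT}. Let $v$ be a volume form on $S^j$ with integral $1$. The inclusion $\C\oplus\C v\subset\Omega(S^j;\C)$ is a quasi-isomorphism of dg algebras.
\begin{itemize}
\item[(S1)] Let $\N'\subset\N$ be a relative Sullivan algebra over a Sullivan algebra $\N'$, and let $R_0\subset R$ be a quasi-isomorphism. Suppose that the restriction of $F:\N\to R$ to $\N'$ is homotopic to $F_0:\N'\to R_0$. Then $F$ is homotopic to a morphism $\N\to R_0$ that extends $F_0$.
\item[(S2)] For $j\geq2$ there is a pairing that identifies $U^j\otimes\C$ with $\operatorname{Hom}(\pi_j(P),\C)$. Every morphism $\Sym U\to\C\oplus\C v$ homotopic to $f_g\phi$ sends $u\in U^j$ to $\langle u,g\rangle v$.
\end{itemize}

\subsection{The normal form}

Let $\A$ be minimal. Filter each of the $A$-modules $\fu,H_{-2},\dots,H_{-n}$ so that the quotients are semisimple. List the quotients as $E_1,\dots,E_m$, taking the modules in the order written and each filtration from the top down. The quotients of $\fu$ have degree $-1$, and those of $H_{-k}$ have degree $-k$. Put $E=\bigoplus E_i$ and $E_{<i}=\bigoplus_{j<i}E_j$, and let $E_{-k}$ be the part of $E$ of degree $-k$. Denote by $e_i\in E_i^*\otimes E_i$ the tautological element.

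\begin{thm}\label{thm:nf}
There are invariant elements $\tau_i\in(\Sym W\otimes\Sym E_{<i}^*\otimes E_i)^{\gb}$ with the following properties.
\begin{itemize}
\item[\rm(i)] The equations $de_i=\tau_i$ extend the differential of $\Sym W$ to $\N=\Sym W\otimes\Sym E^*$.
\item[\rm(ii)] There is an isomorphism of graded algebras $C(\A)\cong C(\bar A;\Sym E^*)$ under which $Q$ is given by $\dn e_i=\phi(\tau_i)$. For $k\geq2$, it identifies $C(\A_{<k})$ with the subalgebra generated by $C(\bar A)$ and the elements of $E^*$ of degree less than $k$.
\item[\rm(iii)] For every semisimple $F$, the induced map $\phi:(\N\otimes F)^{\gb}\to C(\A;F)$ is a quasi-isomorphism.
\end{itemize}
\end{thm}
In other words, $\A$ is obtained by twisting with the nilpotent Maurer-Cartan element $\sum\tau_i$ of $\Sym W\otimes\operatorname{Der}(\Sym E^*)^{\gb}$.

\begin{proof}
Split $A\to\bar A$ and all the filtrations as vector bundles. This gives $C(\A)\cong C(\bar A;\Sym E^*)$. Let $C_i$ be the subalgebra generated by $C(\bar A)$ and $E_1^*,\dots,E_i^*$. We claim that
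\[
\dn e_i\in C_{i-1}\otimes E_i,
\]
where $\nabla$ is the $\bar A$-connection of $E_i$. For a quotient of $H_{-k}$ this holds because $\kappa_k$ lies in $C(\A_{<k};H_{-k})$, and because the connection of $H_{-k}$ differs from that of its associated graded module by a strictly triangular term. For a quotient of $\fu$ the same argument applies to the terms in $\bar A^*\otimes\fu^*$. The curvature of the splitting lies in $C(\bar A)$. Finally, $\fu$ acts trivially on each quotient, so the skew form given by the $E_i$-component of the bracket of $\fu$ lies in $\wedge^2E_{<i}^*$. This proves the claim. In particular each $C_i$ is a dg subalgebra, and $\dn e_i$ is a cocycle of $C_{i-1}\otimes E_i$.

Suppose that $\tau_1,\dots,\tau_{i-1}$ have been constructed, and put $\N_{i-1}=\Sym W\otimes\Sym E_{<i}^*$. Give $E_j^*$ the weight $b^j$ with $b$ large. The weight filtrations of $(\N_{i-1}\otimes F)^{\gb}$ and $C_{i-1}\otimes F$ are finite in each degree. On the associated graded complexes the $\tau_j$ disappear, and Lemma \ref{lem:base} applies to the homogeneous parts of $\Sym E_{<i}^*\otimes F$. Hence
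\[
\phi:(\N_{i-1}\otimes F)^{\gb}\longrightarrow C_{i-1}\otimes F
\]
is a quasi-isomorphism. Taking $F=E_i$, we get $\dn e_i=\phi(\tau_i)+\dn\beta$ for an invariant cocycle $\tau_i$ and some $\beta\in C_{i-1}\otimes E_i$. Replace $e_i$ by $e_i-\beta$. This completes the inductive step, and the same filtration argument proves (iii) at the end.
\end{proof}

Spheres can be read in the normal form. Let $f$ be a $j$-sphere in $\A$, with $j\geq2$, that passes through $x$. Trivialize the pullback of $E$ by flat sections. Invariant tensors become constant, so the forms $f\phi(w)$, $w\in W$, and $f(e_i)$ define a morphism of dg algebras
\begin{equation}\label{eq:F}
\tilde f:\N\longrightarrow\Omega(S^j;\C),\qquad \tilde f=f\phi\ \text{ on }\N^{\gb}.
\end{equation}

\section{Ado's theorem for Lie $n$-algebroids}\label{sec:ado}

Fix $k\geq2$ and suppose that $\A=\A_{\leq k}$ is in normal form. The linear part of $d$ on $E_{-k}^*$ takes values in $U^{k+1}$. Denote its transpose by
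\[
\lambda:(U^{k+1})^*\longrightarrow E_{-k}\cong H_{-k}.
\]

\begin{lem}\label{lem:key}
\begin{itemize}
\item[\rm(i)] There is a representation of $\A$ with $\ker t_k=\im\lambda$ at $x$.
\item[\rm(ii)] If $\Pi_k=0$, then $\lambda=0$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The $\tau_i$ involve only generators of $W$ of degree at most $k+1$. Discard the other generators. What remains of $\N$ is $C(\fn)$ for a finite-dimensional nilpotent $\fn$, so Proposition \ref{pro:nil} applies with $\fh=\gb$. By part (iii) of that proposition, $V$ extends to a semisimple $\bar A$-module on which $d_V$ is flat. View $\theta$ as an element of $(\N\otimes\End V)^{\gb}$. Then
\[
D=\dn+d_V+\phi(\theta)
\]
squares to zero, since $\theta$ is Maurer-Cartan. This is a representation of $\A$.

We have $\fn_{-k}=(U^k)^*\oplus E_{-k}$. No generator of $E^*$ occurs linearly in the differential of another generator, because $\tau_i$ only involves generators of $E^*$ of degree at most that of $E_i^*$. So $E_{-k}$ consists of cycles of $\fn$. Since $\Sym U$ is minimal, the boundaries in degree $-k$ are exactly $\im\lambda$.

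The algebra $C(\bar A)$ contains $\phi(W)$ and has no generators of degree $k$. Therefore $t_k(z)$ is the action on $H(V)$ of the class of $z\in E_{-k}$ in $H(\fn)\cong H(\fl)[1]$. By Proposition \ref{pro:nil}(ii), it vanishes exactly when $z\in\im\lambda$.

(ii) Let $g:S^{k+1}\to P$ be smooth, with image meeting the fibre over $x$. Extend the sphere $f_g$ from $C(A^s)$ to $C(\A_{<k})$, first over $\fa^*$ and then over the $E_i^*$ in order. At each step the obstruction is a closed form on $S^{k+1}$ of degree between $2$ and $k$, with values in a trivial flat bundle. Hence it is exact. The resulting sphere has period zero, so it extends to a sphere $f$ in $\A$.

By (S1), the morphism $\tilde f$ of \eqref{eq:F} is homotopic to a morphism $F:\N\to\C\oplus\C v$. The target has zero differential, and $F$ kills all products of elements of positive degree. So for $\eta\in E_{-k}^*$, (S2) gives
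\[
0=dF(\eta)=F(d\eta)=\langle\lambda^*\eta,g\rangle v .
\]
Every class in $\pi_{k+1}(P)$ is represented by such a $g$. By (S2) again, $\lambda^*\eta=0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:ado}
Let $\A$ be a transitive Lie $n$-algebroid over a simply connected manifold with finite Betti numbers. Every representation of $\A$ satisfies $\Pi_k\subset\ker t_k$ for all $k\geq2$, and there is a representation with
\[
\ker t_k=\Pi_k\qquad\text{for all }k\geq2 .
\]
\end{thm}
\begin{proof}
The first statement is Proposition \ref{pro:nec}. For the second, let $\A$ be minimal and fix $k$. Since $\Pi_k$ is a submodule, $C(\A_{<k})$ and the annihilator of $\Pi_k$ in $H_{-k}^*$ generate a dg subalgebra $C(\A')$. The top bundle of $\A'$ is $H_{-k}/\Pi_k$, and the periods of $\A'$ of degree $k$ vanish. By Lemma \ref{lem:key}, $\A'$ has a representation in which $t_k$ is injective at $x$. Its kernel is a submodule, so $t_k$ is injective everywhere. The pullback $V_k$ of this representation to $\A$ has $\ker t_k=\Pi_k$. Take $V=V_2\oplus\dots\oplus V_n$.
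\end{proof}

\begin{cor}
Such an $\A$ has a faithful representation if and only if all its periods vanish and the Lie algebroid $A$ has a module on which $\g$ acts faithfully.
\end{cor}
\begin{proof}
If $V$ is faithful, then $H(V)$ is such a module and the periods vanish. Conversely, add such a module to the representation of Theorem \ref{thm:ado}.
\end{proof}

\begin{cor}[Ado's theorem for Lie $n$-algebras]\label{cor:ado}
A Lie $n$-algebra has a faithful finite-dimensional representation if and only if all its periods vanish. Every Lie $n$-algebra has a finite-dimensional representation such that $t_k$ is injective for all odd $k$ and $\sum_k\dim\ker t_k$ is at most the rank of $\fs\otimes\C$.
\end{cor}
\begin{proof}
By the classical theorem of Ado, $\g$ has a faithful module. This gives the first statement. For the second, Proposition \ref{pro:nec} and Lemma \ref{lem:key}(i), applied to $\A_{\leq k}$, give $\dim\Pi_k\leq\dim U^{k+1}$. Here $P=K$, so $U$ is the space of primitive classes in $H^*(\fs)$. It lies in odd degrees, and its dimension is the rank of $\fs\otimes\C$.
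\end{proof}

By Lemma \ref{lem:key} and Proposition \ref{pro:nec}, $\Pi_k=0$ is equivalent to $\lambda=0$. So for a Lie $n$-algebra the criterion is a finite computation: no primitive class of $\fs$ may occur linearly in the normal form.

\section{Strict models and CLWX 2-algebroids}\label{sec:strict}

\subsection{Strict models of Lie $n$-algebras}

Let $\fr$ be a minimal Lie $n$-algebra on which a Lie algebra $\fs$ acts linearly, preserving all brackets. The semidirect product $\fs\ltimes\fr$ is defined by $C(\fs\ltimes\fr)=C(\fs;C(\fr))$.

\begin{defi}
A Lie $n$-algebra has a {\bf Levi decomposition} if its minimal model is isomorphic to $\fs\ltimes\fr$, with $\fs$ semisimple and $\fr_{-1}$ solvable.
\end{defi}

This holds, for instance, whenever the Lie algebra $H_{-1}$ is solvable.

\begin{thm}\label{thm:strict}
A Lie $n$-algebra is equivalent to a finite-dimensional strict Lie $n$-algebra if and only if it has a Levi decomposition.
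\end{thm}
Allowing finite-dimensional dg Lie algebras in arbitrary degrees gives nothing new, since they can be truncated.

\begin{proof}
Let $\fl$ be a finite-dimensional dg Lie algebra in degrees $\leq0$. By Levi's theorem, the surjection $\fl^0\to\fs=H^0(\fl)/\rad H^0(\fl)$ has a section. So $\fl=\fs\ltimes\fl'$, where $\fl'$ is a dg ideal and $H^0(\fl')$ is solvable. By Weyl's theorem, the splitting in the proof of Lemma \ref{lem:min} can be chosen $\fs$-equivariantly for $\fl'[1]$. This gives a minimal $\fr$ with an equivariant quasi-isomorphism to $\fl'[1]$. Hence $\fs\ltimes\fr$ is a minimal model of $\fl[1]$.

Conversely, let $\A=\fs\ltimes\fr$. Repeat the proof of Theorem \ref{thm:nf} with $\fs$-equivariant splittings, working in the subcomplexes of $\fs$-basic cochains. The elements $e_i$, and hence $\dn e_i$, are basic. For semisimple $F$, the basic part of $C(\gb;F)$ is $\wedge\fa^*\otimes F^{\fs}$, and the inclusion of $\wedge\fa^*\otimes F^{\gb}$ into it is a quasi-isomorphism. So the induction works with $\wedge\fa^*$ in place of $\Sym W$. We obtain a normal form with
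\[
\N=\wedge\fa^*\otimes\Sym E^*=C(\fn).
\]
Now $C(\A)$ is the quotient of $C(\gb;\N)$ in which the two copies of $\fa^*$ are identified. In other words, $\A$ is the kernel of the strict morphism
\[
\gb\ltimes\fn\longrightarrow\fa,\qquad(y,z)\longmapsto\operatorname{pr}_\fa y-\operatorname{pr}_\fa z .
\]

Take $\fl$ and $\theta$ from Proposition \ref{pro:nil}. By equivariance, $\theta$ extends to a quasi-isomorphism $\gb\ltimes\fn\to(\gb\ltimes\fl)[1]$. The projection $\operatorname{pr}_\fa$ factors through $H_{-1}(\fn)\cong H^0(\fl)$. It therefore defines a surjective morphism of dg Lie algebras $\gb\ltimes\fl\to\fa$ that is compatible with $\theta$. Let $\fl''$ be its kernel. Then $\theta$ restricts to a morphism $\A\to\fl''[1]$, which is a quasi-isomorphism by the five lemma. Finally, divide $\fl''$ by the acyclic ideal consisting of all elements of degree less than $1-n$ and the boundaries of degree $1-n$.
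\end{proof}

\subsection{Strict models of split Lie 2-algebroids and CLWX 2-algebroids}

\begin{lem}\label{lem:lift}
Let $B\to A$ be a surjective morphism of Lie algebroids over $M$. Every $3$-sphere in $A$ lifts to $B$.
\end{lem}
\begin{proof}
A $3$-sphere is a morphism $TS^3\to A\otimes\C$. The pullback of $B\otimes\C\to A\otimes\C$ along it is a transitive Lie algebroid over $S^3$. Since $S^3$ is $2$-connected, this algebroid is integrable \cite{CF}, so it is the Atiyah algebroid of a principal bundle with connected structure group $G$. This bundle is trivial because $\pi_2(G)=0$. A flat connection on it gives the lift.
\end{proof}

\begin{thm}\label{thm:two}
For a transitive split Lie $2$-algebroid $\A$ over a simply connected manifold with finite Betti numbers, the following are equivalent:
\begin{itemize}
\item[\rm(i)] the periods of $\A$ vanish;
\item[\rm(ii)] $\A$ has a representation in which $t_2$ is injective;
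\item[\rm(iii)] $\A$ is equivalent to a strict Lie $2$-algebroid of finite rank.
\end{itemize}
\end{thm}
\begin{proof}
Let $\A$ be minimal. Theorem \ref{thm:ado} shows that (i) implies (ii).

Assume (ii), with $d_V=0$. Put $N=\End^{-1}V$, and let $\pi:N\to N/t_2H_{-2}$ be the projection. By \eqref{eq:curv}, $\dn\omega_2=-t_2\kappa_2$ with $\omega_2\in C^2(A;N)$. Adjoin to $C(A)$ a tautological cochain $\eta$ of degree $1$ with values in $N/t_2H_{-2}$, and a tautological cochain $b$ of degree $2$ with values in $N$. Set
\[
\dn b=0,\qquad\dn\eta=\pi b-\pi\omega_2 .
\]
This differential squares to zero and is at most quadratic, so it defines a strict Lie 2-algebroid $\B$. The assignment $\eta\mapsto0$, $b\mapsto\omega_2+t_2\varepsilon_2$ is a quasi-isomorphism $\A\to\B$. So (iii) holds.

Assume (iii), and let $\B\to\A$ be a quasi-isomorphism with $\B$ strict. Then $B_{-1}$ is a Lie algebroid, and the composite $B_{-1}\to\B\to\A$ lifts the surjection $B_{-1}\to A$. By Lemma \ref{lem:lift}, every $3$-sphere in $A$ extends to $\A$. So (i) holds.
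\end{proof}

For a strict model, the ternary bracket of the homotopy Poisson algebra of \cite{LS21} is zero. That algebra is then a dg Poisson algebra, and its Maurer-Cartan equation is quadratic.

We turn to CLWX 2-algebroids. By \cite{IU,LS19}, a CLWX 2-algebroid $\E$ with degree $-1$ bundle $B$ is a function of degree $4$
\[
\Theta=\Theta_B+\tfrac12\partial+\Omega\quad\text{on }T^*[3]B[1],\qquad\{\Theta,\Theta\}=0 .
\]
Here $\Theta_B$ encodes an anchor and a skew bracket on $B$, $\partial\in\Gamma(\Sym^2B)$, and $\Omega\in\Gamma(\wedge^4B^*)$. We call $\E$ {\bf strict} if $\Omega=0$. This means that $B$ is a Lie algebroid and $\partial$ is an invariant symmetric tensor on its isotropy.

Let $\E$ be transitive. Then $\partial:B^*\to B$ has constant rank. Its image $\fri$ carries the nondegenerate form $\langle\partial\alpha,\partial\beta\rangle=\alpha(\partial\beta)$, and $A=B/\fri$ is a transitive Lie algebroid. Choose a splitting $B=A\oplus\fri$, with curvature $F\in\Gamma(\wedge^2A^*\otimes\fri)$, and let $\eta$ be fibre coordinates on $\fri$. The equations $\eta=0$, $\{\Theta,\eta\}=0$ define a quasi-isomorphic Q-submanifold, as in Lemma \ref{lem:min}. They express the momenta of $\eta$ through $F$. So this submanifold is $T^*[3]A[1]$ with its canonical symplectic form, and $\Theta$ restricts to
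\[
\Theta_A+c,\qquad c=\Omega|_A-\tfrac12\langle F,F\rangle .
\]
Thus $c\in C^4(A)$ is closed. Two splittings can be joined over $M\times\R$, so the class of $c$ does not depend on the splitting. An exact change of $c$ is induced by a symplectomorphism. We therefore call two transitive CLWX 2-algebroids {\bf equivalent} if their pairs $(A,[c])$ are isomorphic.

For strict $\E$, the class $[c]$ is a multiple of the first Pontryagin class \cite{Bre} of the quadratic extension $0\to\fri\to B\to A\to0$. We call such classes {\bf Pontryagin classes} of $A$.

Contraction with the isotropy defines a derivation $\iota:C^j(A)\to C^{j-1}(A;\g^*)$, $(\iota\omega)(y)=\iota_y\omega$. By Cartan's formula it anticommutes with the differentials. The {\bf periods of $\E$} are the integrals $\int_{S^3}f(\iota c)$ over the $3$-spheres $f$ in $A$. They are the periods of the minimal Lie 2-algebroid with $H_{-2}=\g^*$ and $\kappa_2=\iota c$, and they depend only on $[c]$.

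\begin{pro}\label{pro:pont}
Let $A$ be a transitive Lie algebroid over a closed simply connected manifold, and let $c\in C^4(A)$ be closed. If $\int_{S^3}f(\iota c)=0$ for all $3$-spheres $f$ in $A$, then $[c]$ is a Pontryagin class.
\end{pro}

The proof is given in the Appendix.

\begin{thm}\label{thm:clwx}
A transitive CLWX $2$-algebroid over a closed simply connected manifold is equivalent to a strict CLWX $2$-algebroid of finite rank if and only if its periods vanish.
\end{thm}
\begin{proof}
The condition is sufficient by Proposition \ref{pro:pont}. Conversely, let $\E$ be strict. The pullback of the extension $B\to A$ to $B$ has a flat splitting, so $c$ pulls back to an exact form $d\gamma$ on $B$. A $3$-sphere $f$ in $A$ lifts to a sphere $f'$ in $B$ by Lemma \ref{lem:lift}. Every flat section $y$ of the pullback of $\g$ lifts to a flat section $y'$ of the pullback of the isotropy of $B$. Then $f(\iota_yc)=-d\,f'(\iota_{y'}\gamma)$ has integral zero.
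\end{proof}

\subsection{Examples}

Let $\fs$ be a simple Lie algebra with Cartan $3$-cocycle $\chi$.

\begin{ex}
The string Lie 2-algebra has $H_{-1}=\fs$, $H_{-2}=\R$ and $\kappa_2=\chi$. The class of $\chi$ is primitive, so $\lambda\neq0$ and $\Pi_2=\R$. Hence $H_{-2}$ acts trivially in every representation, and there is no finite-dimensional strict model. For $\fs=\mathfrak{sl}_2(\R)$ the simply connected group is contractible, so every real sphere has period zero. Theorem \ref{thm:ado} would therefore be false with real spheres in place of complex ones.
\end{ex}

\begin{ex}
Let $\g=\fs\oplus\R$, and let $\xi$ be the coordinate on $\R$. Consider the Lie 3-algebra with $H_{-1}=\g$, $H_{-2}=0$, $H_{-3}=\R$ and $\kappa_3=\xi\wedge\chi$. On a $4$-sphere $\xi$ becomes exact, so the periods vanish and there is a faithful representation. A Levi decomposition would make $\kappa_3$ cohomologous to an $\fs$-basic $4$-cochain. The only such cochain is zero, while $[\xi\wedge\chi]\neq0$. So this Lie 3-algebra has no finite-dimensional strict model.

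The same $4$-form defines a CLWX 2-algebroid over a point. It is the double of the string Lie 2-algebra with trivial dual structure, which appears among the examples of \cite{LS21}. Contraction with the centre of $\g$ gives $\chi$, which has nonzero periods. So this double is not equivalent to a strict one.
\end{ex}

\begin{ex}
Let $M$ be closed and simply connected, and let $h$ be a closed $(k+1)$-form with $k\geq2$. Put $H_{-1}=TM$, $H_{-k}=M\times\R$ and $\kappa_k=h$. This Lie $k$-algebroid has a faithful representation if and only if $h$ vanishes on $\pi_{k+1}(M)$. For $k=2$ this means that $h$ is exact, by the Hurewicz theorem. For $k=3$ the volume form of $\C P^2$ satisfies the condition, and that of $S^4$ does not.

In contrast, a CLWX 2-algebroid with $A=TM$ has $\g=0$, and hence no periods. It is equivalent to a strict one of finite rank for every class $[c]\in H^4(M)$.
\end{ex}

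\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

{\bf Proof of Proposition \ref{pro:pont}.}
The Pontryagin classes form a linear subspace of $H^4(A)$, since one can take fibre products of extensions and rescale the forms. This subspace contains the following classes.
\begin{itemize}
\item[(a)] All classes pulled back from $H^4(M)$. Indeed, the Atiyah algebroid of a Hermitian vector bundle, with the trace form, gives a nonzero multiple of $\operatorname{ch}_2$. These classes span $H^4(M)$ because $M$ is closed.
\item[(b)] All products of a class in $H^2(A;F)$ with a class in $H^2(A;F^*)$, for any $A$-module $F$. They come from abelian extensions by $F\oplus F^*$ with the hyperbolic form.
\end{itemize}

Apply Theorem \ref{thm:nf} to $A$. We get $\N=\Sym U\otimes\wedge X$, where $X=\fa^*\oplus E^*$ has degree $1$. We may assume that $c=\phi(\tilde c)$ for an invariant cocycle $\tilde c$. Put $\N_0=\Sym U^2\otimes\wedge X$, which is a dg subalgebra, and choose a basis $(u_i)$ of $U^3$. Then
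\[
\tilde c=u+\sum_iu_i\xi_i+c',\qquad u\in U^4,\quad\xi_i\in X^{\gb},\quad c'\in\N_0^{\gb}.
\]

{\bf Step 1:} $\xi_i\in\fa^*$.

We have $du\in U^2\cdot U^3$ and $du_i\in\N_0$. So the terms of $d\tilde c=0$ that contain $U^3$ give
\begin{equation}\label{eq:du}
du=\sum_iu_i\,d\xi_i .
\end{equation}
Hence $d\xi_i\in U^2$, and $d\phi(\xi_i)\in\Omega^2(M)$. It follows that the restriction of $\phi(\xi_i)$ to $\g$ is a character. Restriction $X^{\gb}\to\g^*$ is injective, and it maps $\fa^*$ onto the space of characters. So $\xi_i\in\fa^*$.

\medskip
{\bf Step 2:} $\xi_i=0$.

Take $a\in\fa$, and $g:S^3\to P$ with image meeting the fibre over $x$. As in Lemma \ref{lem:key}, $f_g$ extends to a sphere $f$ in $A$. Choose a flat section $y$ of the pullback of $\rad\g\otimes\C$ that projects to $a$. Let $s$ be the coordinate on $\R$. Since $y$ is flat,
\[
f_y(\omega)=f(\omega)+ds\wedge f(\iota_y\omega)
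\]
is a morphism of dg algebras $C(A)\to\Omega(S^3\times\R;\C)$.

It pulls back the connection of $E$ to the sum of the flat connection pulled back by $f$ and the term $ds\cdot a$, where $a$ acts semisimply. Trivializing by flat sections, as in \eqref{eq:F}, we get a morphism
\[
\tilde f_y:\N\longrightarrow R=\bigoplus_{\mu\in\C}e^{\mu s}\big(\Omega(S^3;\C)\oplus ds\wedge\Omega(S^3;\C)\big).
\]
The summands with $\mu\neq0$ are acyclic. So the subalgebra $R_0$ spanned by $1$, $v$, $ds$, $ds\wedge v$ is quasi-isomorphic to $R$. The class of $\tilde f_y(\tilde c)=f_y(c)$ in $H^4(R)$ is $\big(\int_{S^3}f(\iota_yc)\big)\,ds\wedge v$, which is zero by hypothesis.

On $U$ we have $\tilde f_y=f\phi$, and on $\xi\in\fa^*$ we have $\tilde f_y(\xi)=f\phi(\xi)+\xi(a)ds$. By (S1), choose a homotopy from $f\phi|_{\Sym W}$ to a morphism into $\C\oplus\C v$. Add $\xi(a)ds$ to its value on each $\xi\in\fa^*$. The result is again a homotopy, because $\fa^*$ does not occur in $dW$, and it starts at $\tilde f_y|_{\Sym W}$. By (S1) and (S2), $\tilde f_y$ is therefore homotopic to a morphism $F:\N\to R_0$ with
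\[
F(U^2)=F(U^4)=0,\qquad F(u_i)=\langle u_i,g\rangle v,\qquad F(\xi_i)=\xi_i(a)\,ds .
\]
Moreover $F(X)\subset\C\,ds$ by degree, so $F(c')=0$. We conclude that $\sum_i\langle u_i,g\rangle\xi_i(a)=0$ for all $g$ and $a$. By (S2), all $\xi_i$ vanish.

\medskip
{\bf Step 3:} $[c]$ is a sum of classes of types (a) and (b).

By \eqref{eq:du}, $u$ is now closed, and so is $c'$. By \eqref{eq:serre}, the class of $\phi(u)$ is of type (a).

On $X$ write $d=d_1+d_2$, with $d_1:X\to U^2$ and $d_2:X\to\wedge^2X$, and put $X'=\ker d_1$. Since $dU^2=0$, the equation $d^2=0$ says in particular that $d_2X$ is killed by contraction with the annihilator of $X'$. So $d_2X\subset\wedge^2X'$, and $\wedge X'=C(\fn')$ for a nilpotent Lie algebra $\fn'$. Choose an invariant complement $X''$ of $X'$ in $X$, and a complement $U'$ of $d_1X''$ in $U^2$. Then, equivariantly and as dg algebras,
\[
\N_0=C(\fn')\otimes\Sym U'\otimes\Sym(X''\oplus dX''),
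\]
and the last factor has the cohomology of a point. Hence $c'$ is cohomologous to the sum of an invariant cocycle $\gamma\in C^4(\fn')$ and of products of invariant $2$-cocycles. The products are of type (b).

It remains to treat $\gamma$. Let $\Omega^p$ be the space of polynomial $p$-forms on the unipotent group of $\fn'$, and let $Z^2\subset\Omega^2$ be the closed forms. These are locally finite $\fn'$-modules under left translation. They carry a compatible action of $\gb$, which is locally finite and semisimple. By the polynomial Poincar\'e lemma, $H^{>0}(\fn';\Omega^p)=0$, and the sequence
\[
0\longrightarrow\R\longrightarrow\Omega^0\longrightarrow\Omega^1\longrightarrow Z^2\longrightarrow0
\]
is exact. So the iterated connecting map $H^2(\fn';Z^2)\to H^4(\fn')$ is an equivariant isomorphism.

Therefore $[\gamma]$ comes from an invariant class in $H^2(\fn';F)$, for some finite-dimensional $F\subset Z^2$ that is stable under $\fn'$ and $\gb$. On $H^2(\fn';F)$ the connecting map is the product with the invariant class in $\operatorname{Ext}^2_{\fn'}(F,\R)=H^2(\fn';F^*)$ defined by the sequence above. Represent both classes by invariant cocycles. The fibre $F$ extends to a semisimple $\bar A$-module. Adding to its connection the image under $\phi$ of the action of $\fn'$, which lies in $(X'\otimes\End F)^{\gb}$, makes it an $A$-module. Then $\phi$ carries the two cocycles to $2$-cocycles of $A$ with values in $F$ and $F^*$, and their product is cohomologous to $\phi(\gamma)$. So $[\phi(\gamma)]$ is of type (b). \qed

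\end{document}
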